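\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\bB}{\mathbf B}
\newcommand{\ee}{\mathfrak e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Anisotropic nonlocal mean-field energies]{Anisotropic nonlocal mean-field energies: partial regularity and local asymptotics of critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal-to-local convergence, liquid crystals, singular potential, anisotropic harmonic maps, partial regularity, gradient flows}
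\subjclass[2020]{45G15, 35B25, 35B65, 58E20, 76A15}

\begin{document}

\begin{abstract}
A small-energy regularity theorem, uniform in the interaction range, is proved for critical points of nonlocal mean-field energies in three dimensions. The kernel is matrix-valued and anisotropic, the potential may be singular, and the ground states form an arbitrary compact manifold. No monotonicity formula is known in this setting, and earlier regularity results required minimality. We assume instead a dilation inequality for the kernel, which holds for radial kernels and for London-type kernels with arbitrary anisotropy. We deduce that critical points of bounded energy converge to anisotropic harmonic maps, locally uniformly outside a closed set of finite length. Finally, we show that the nonlocal gradient flows converge, globally in time, to weak solutions of the anisotropic harmonic map flow.
\end{abstract}

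\maketitle
\tableofcontents

\section{Introduction}

The mean-field theory of liquid crystals goes back to L.~Onsager \cite{Ons} and to W.~Maier and A.~Saupe \cite{MS}. It explains orientational order as a competition between entropy and pairwise molecular interactions. For an order parameter $u:\R^3\to\R^m$, the free energy in a region $\Omega$ can be written as follows, cf.~\cite{Tay,CT}:
\begin{equation}\label{energy}
\begin{gathered}
E_\ep(u;\Omega)=\int_\Omega e_\ep(u)\,dx,\\
e_\ep(u)(x)=\frac1{4\ep^2}\int_{\R^3}K_\ep(x-y)\big(u(x)-u(y)\big)\cdot\big(u(x)-u(y)\big)\,dy+\frac{W(u(x))}{\ep^2}.
\end{gathered}
\end{equation}
Here $\ep>0$ is the interaction range and $K_\ep(z)=\ep^{-3}K(z/\ep)$ is a matrix-valued kernel. The bulk potential is $W(y)=\psi(y)-\frac12\bar Ky\cdot y$, where $\bar K=\int K$ and $\psi$ is a convex entropy with bounded domain, such as the singular potential of \cite{BM}. The zeros of $W$ form a manifold $\N$, which for uniaxial nematics is a projective plane. Equilibria solve the self-consistency equation
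\begin{equation}\label{selfc}
K_\ep*u\in\partial\psi(u).
\end{equation}

As $\ep\to0$, one expects to recover the local elastic energy
\begin{equation}\label{E0}
E_0(u;\Omega)=\frac12\int_\Omega L^{ik}\partial_iu\cdot\partial_ku\,dx,\qquad L^{ik}=\frac12\int_{\R^3}z_iz_kK(z)\,dz,
\end{equation}
for maps with values in $\N$ (repeated indices are summed). For a scalar radial kernel, $E_0$ is a multiple of the Dirichlet energy. Matrix-valued kernels lead to energies of Oseen--Frank type with unequal elastic constants.

The variational side of this limit is well understood. In the line of J.~Bourgain, H.~Brezis and P.~Mironescu \cite{BBM} and A.~C.~Ponce \cite{Pon}, the $\Gamma$-convergence of \eqref{energy} to \eqref{E0} was obtained by J.~M.~Taylor \cite{Tay}. G.~Canevari and J.~M.~Taylor \cite{CT} then proved that \emph{minimizers} of small energy satisfy H\"older estimates independent of $\ep$, and that minimizers converge locally uniformly away from a singular set. Their results parallel those of \cite{HKL,Luc} for constrained local energies and of A.~Contreras and X.~Lamy \cite{CL} for anisotropic Ginzburg--Landau energies. All these proofs compare the minimizer with a competitor.

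Less is known for general solutions of \eqref{selfc}. Y.~Liu and W.~Wang proved convergence of critical points to weakly harmonic maps \cite{LW1}, and of the Doi--Onsager dynamics to the harmonic map flow \cite{LW2}. They consider the Maier--Saupe model with a scalar radial kernel, where rotational symmetry puts the limit equation in divergence form. For anisotropic kernels and general $\N$, to our knowledge, it has remained open whether critical points satisfy any estimate like that of \cite{CT}, and even whether their limits solve the Euler--Lagrange equation of $E_0$.

The obstacle is already visible in the local theory. Weakly harmonic maps can be discontinuous everywhere \cite{Riv}. The regularity results for non-minimizing maps and for their Ginzburg--Landau approximations \cite{Sch,CS,Ev,Bet} rest on a monotonicity formula, which transfers smallness of the scaled energy from one scale to all smaller ones. When $L$ is anisotropic, the boundary term in that formula has no sign. An analogous difficulty for anisotropic surface energies is discussed in \cite{All}.

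Our main result, Theorem \ref{th1}, is a uniform small-energy regularity theorem for all solutions of \eqref{selfc}. It requires neither minimality nor stability, and $L$ need not be close to isotropic. We do impose one structural condition on the kernel, \textbf{H2} below, which says that contracting a localized configuration lowers its interaction energy. It holds for radial kernels with arbitrary profile and for truncated London kernels with arbitrary angular dependence (Lemma \ref{lem:ex}). We do not know whether it can be removed.

Our second result, Theorem \ref{th2}, identifies limits of critical points as weak solutions of the local problem, with uniform convergence and convergence of energies away from a closed set of finite $\HH^1$ measure. Our third result, Theorem \ref{th3}, gives the nonlocal-to-local limit of the gradient flow for all times.

The proof of Theorem \ref{th1} has three parts.
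\begin{enumerate}
\item Uniform continuity can fail only near \emph{cores}, that is, balls carrying a fixed amount of scaled energy (Subsections \ref{ss:osc}--\ref{ss:cores}). Here we use the blow-up method of \cite{HKL,Luc,CT} and a point selection as in \cite{Sch}.
\item When the energy tends to zero, the normalized energy that concentrates on cores carries a divergence-free stress with positive trace (Subsection \ref{ss:stress}). This is a defect measure argument in the spirit of \cite{Lin}.
\item Every ball centered at a core has scaled energy bounded from below (Subsection \ref{ss:density}).
\end{enumerate}
The third part is the new ingredient, and it replaces the monotonicity formula. We choose a ball that minimizes the scaled energy among balls centered at cores, and we blow up at the outermost core inside it. Minimality yields both a lower bound on the density of the limit measure and an upper bound on its mass near the boundary of the ball, \emph{with the same constant}. These bounds confine the measure to a paraboloid, where its stress cannot be balanced. The argument uses that the concentration set is one-dimensional, so it is specific to three space dimensions.

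Section \ref{s:main} lists the assumptions and states the results. The three theorems are proved in Sections \ref{s:1}, \ref{s:2} and \ref{s:3}.

\section{Setting and main results}\label{s:main}

\subsection{Hypotheses}
The following assumptions are in force in the whole paper.
\begin{description}
\item[H1] The kernel $K\in BV\cap L^\infty(\R^3;\R^{m\times m}_{\rm sym})$ is even, positive semidefinite almost everywhere, and positive definite on a set of positive measure. For some $\beta\in(\frac12,1]$,
\[
\int_{\R^3}|z|^{2+\beta}|K(z)|\,dz+\int_{\R^3}|z|^3\,d|\nabla K|(z)<\infty.
\]
\item[H2] The symbol $\Psi(k):=\int(1-\cos k\cdot z)K(z)\,dz$ satisfies, for some $\vartheta\in(0,1]$ and in the sense of quadratic forms,
\[
(k\cdot\nabla)\Psi(k)\le(3-\vartheta)\Psi(k)\qquad\forall\,k\in\R^3.
\]
\item[H3] The function $\psi:\R^m\to(-\infty,+\infty]$ is proper and lower semicontinuous, and $\psi-c|\cdot|^2$ is convex for some $c>0$. The closure $\Q$ of $\{\psi<\infty\}$ is compact.
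\item[H4] The potential $W(y):=\psi(y)-\frac12\bar Ky\cdot y$ has minimum $0$, and $\N:=\{W=0\}$ is a smooth compact submanifold without boundary. The function $\psi$ is smooth near $\N$, and $D^2W(p)$ is positive definite on $(T_p\N)^\perp$ for all $p\in\N$.
\end{description}
Conditions \textbf{H1}, \textbf{H3} and \textbf{H4} are of the kind used in \cite{CT}. Every compact submanifold $\N$ occurs: take for $W$ a small multiple of a smooth truncation of $\dist(\cdot,\N)^2$, set equal to $+\infty$ outside a large closed ball. Condition \textbf{H2} is a nonlocal form of Derrick's scaling argument \cite{Der}. A quadratic symbol satisfies it with $\vartheta=1$.

\subsection{Notation, preliminaries and comments}
The letters $c,C$ denote positive constants depending only on $K$ and $\psi$, and, in arguments along sequences, on fixed cutoffs and on the assumed bounds. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and $B_r=B_r(0)$. By \textbf{H1},
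\begin{equation}\label{symbol}
c\min\{|k|^2,1\}I\le\Psi(k)\le C\min\{|k|^2,1\}I .
\end{equation}
Indeed, $\Psi$ is continuous and positive definite for $k\ne0$, tends to $\bar K$ at infinity, and equals $L^{il}k_ik_l+o(|k|^2)$ at the origin. Also, the integrand of $E_0$ is bounded below by $c|\nabla u|^2$. Integration by parts gives
\begin{equation}\label{trace}
3\Psi(k)-(k\cdot\nabla)\Psi(k)=\int(1-\cos k\cdot z)\,d\big(6K+z\cdot\nabla K\big)(z).
\end{equation}

\begin{lemma}\label{lem:ex}
A kernel satisfying \textup{\textbf{H1}} also satisfies \textup{\textbf{H2}} if it is a sum, or an integral with nonnegative weights, of kernels $J(|Mz|)A$ with $J\ge0$, $M\in GL(3)$ and $A\ge0$. Moreover, \textup{\textbf{H1}} and \textup{\textbf{H2}} hold for
\[
K(z)=\varphi(|z|)\,|z|^{-6}K_0(z/|z|),
\]
whenever $K_0$ is even, Lipschitz and positive definite, and $\varphi\not\equiv0$ is bounded, nondecreasing and zero near the origin.
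\end{lemma}

\begin{proof}
Let $s(t)=1-\frac{\sin t}t$. The symbol of $J(|Mz|)A$ is a superposition, with nonnegative weights, of the functions $s(r|M^{-T}k|)A$ for $r>0$. The inequality $ts'(t)\le2s(t)$ is equivalent to $t\ge\frac{3\sin t}{2+\cos t}$. This holds for $t\ge0$ because the difference has derivative $\big(\frac{1-\cos t}{2+\cos t}\big)^2$.

In the second case \textbf{H1} holds with any $\beta\in(\frac12,1)$, and $6K+z\cdot\nabla K=\varphi'|z|^{-5}K_0$. Thus \eqref{trace} is at least $c\int s(r|k|)r^{-3}d\varphi(r)\,I\ge c\min\{|k|^2,1\}I$, and \eqref{symbol} gives \textbf{H2}.
\end{proof}

We set $\bB_\ep U:=\ep^{-2}(\bar KU-K_\ep*U)$ and
\[
\E_\ep(U,V):=\int_{\R^3}\bB_\ep U\cdot V,\qquad \E_\ep(U):=\E_\ep(U,U),\qquad \E_0(U,V):=\int L^{ik}\partial_iU\cdot\partial_kV .
\]
The form $\E_\ep$ is symmetric and nonnegative on $L^2(\R^3)$, with symbol $\ep^{-2}\Psi(\ep k)$.

\begin{lemma}\label{lem:form}
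Let $U\in L^2(\R^3)$ and $\zeta\in C_c^\infty(\R^3)$.
\begin{enumerate}
\item[(i)] $\|\nabla K_\ep*U\|^2\le C\E_\ep(U)$, and $\E_\ep(U)\le C\|\nabla U\|^2$ if $U\in H^1$.
\item[(ii)] $|\E_\ep(U,\zeta^2U)-\E_\ep(\zeta U)|\le C\|\nabla\zeta\|_\infty^2\|U\|^2$.
\item[(iii)] If $\ep_j\to0$, $U_j\to U$ strongly and $V_j\rightharpoonup V$ weakly in $H^1(\R^3)$, then $\E_{\ep_j}(U_j,V_j)\to\E_0(U,V)$.
\item[(iv)] If $|Z|\le1$, then almost everywhere at distance at least $\rho$ from $\supp Z$,
\[
|\bB_\ep Z|\le C\ep^\beta\rho^{-2-\beta},\qquad|\nabla K_\ep*Z|\le C\ep^2\rho^{-3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K\in BV$, we have $|k||\hat K(\ep k)|\le C\min\{|k|,\ep^{-1}\}$, so (i) follows from \eqref{symbol}. The difference in (ii) is, up to sign,
\[
\frac1{2\ep^2}\iint(\zeta(x)-\zeta(y))^2K_\ep(x-y)U(x)\cdot U(y)\,dx\,dy,
\]
which is bounded using the second moment of $K$. Item (iii) follows by dominated convergence in Fourier variables, and (iv) from the moment bounds in \textbf{H1}.
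\end{proof}

The next lemma is the compactness theorem of \cite{BBM,Pon} in the form we need.

\begin{lemma}\label{lem:bbm}
For measurable $u:\R^3\to\Q$, $b\in\Q$, and $\zeta\in C_c^\infty(\R^3)$ with support $A$,
\begin{equation}\label{cut}
\E_\ep(\zeta(u-b))\le C\|\zeta\|_{C^1}^2\big(E_\ep(u;A)+\|u-b\|_{L^2(A)}^2\big).
\end{equation}
If $\Omega$ is open, $\ep_j\to0$ and $\sup_jE_{\ep_j}(u_j;\Omega)<\infty$, then a subsequence of $(u_j)$ converges in $L^2_{\rm loc}(\Omega)$ to some $u\in H^1_{\rm loc}(\Omega;\N)$. Along it, $E_0(u;\Omega)\le\liminf_jE_{\ep_j}(u_j;\Omega)$.
\end{lemma}

\begin{proof}
By symmetry, in the double integral defining the left side of \eqref{cut} it suffices to consider $x\in A$. Then we write the increment as $\zeta(y)(u(x)-u(y))+(\zeta(x)-\zeta(y))(u(x)-b)$, which proves \eqref{cut}.

For $\zeta\in C_c^\infty(\Omega)$, \eqref{cut} and \eqref{symbol} bound $\int\min\{|k|^2,\ep_j^{-2}\}|\widehat{\zeta u_j}|^2$. This gives compactness and $u\in H^1_{\rm loc}$, and Fatou's lemma gives $W(u)=0$. By Jensen's inequality, the nonlocal part of the energy of a mollification of $u_j$, on a smaller open set, is at most $E_{\ep_j}(u_j;\Omega)$. For a fixed mollifier these functions converge locally in $C^1$. We apply Fatou's lemma and then remove the mollifier.
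\end{proof}

We turn to the potential. For $y$ near $\N$, let $\pi(y)$ be the nearest point of $\N$, and let $P(y)$ be the orthogonal projection onto $T_{\pi(y)}\N$. By \textbf{H3}--\textbf{H4}, $W\ge c\dist(\cdot,\N)^2$ everywhere, and the reverse inequality holds near $\N$ with another constant. Moreover,
\[
\nabla W(y)=D^2W(\pi(y))(y-\pi(y))+O(|y-\pi(y)|^2),
\]
and $D^2W(\pi(y))$ annihilates tangent vectors. For $p\in\N$ define
\[
Y(y,p):=y-\pi(y)+P(y)(y-p)=y-p+R(y,p),\qquad R(y,p):=(P(y)-I)(\pi(y)-p).
\]
Then there is $\delta_0>0$ such that, for $|y-p|\le\delta_0$,
\begin{equation}\label{Wgeo}
|P(y)\nabla W(y)|\le CW(y),\qquad\nabla W(y)\cdot Y(y,p)\ge cW(y).
\end{equation}
If $u,h$ are $H^1$ maps, $h$ takes values in $\N$, and $|u-h|\le\delta_0$, then
\begin{equation}\label{Rgeo}
|R(u,h)|\le C|u-h|^2,\qquad|\nabla[R(u,h)]|\le C|u-h|\big(|\nabla u|+|\nabla h|\big).
\end{equation}
Here we used $(P(u)-I)\nabla[\pi(u)]=0$ and $(P(h)-I)\nabla h=0$.

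Finally, we recall three classical facts. Let $D\subset\R^3$ be a Borel set.
\begin{description}
\item[F1] If a Radon measure $\mu$ satisfies $\limsup_{r\to0}\mu(B_r(x))/r\ge\lambda$ for every $x\in D$, then $\mu(D)\ge\frac\lambda2\HH^1(D)$ \cite[Theorem 2.56]{AFP}.
\item[F2] If $g:\R^3\to\R$ is $1$-Lipschitz, then $\int_\R\#(D\cap\{g=t\})\,dt\le\HH^1(D)$ \cite[2.10.11]{Fed}.
\item[F3] If $D$ is compact and $\HH^1(D)<\infty$, then $D$ has zero $2$-capacity \cite[Section 4.7]{EG}. Hence there are $\theta_n\in C_c^\infty(\R^3;[0,1])$, equal to $1$ near $D$, with $\theta_n\to0$ in $H^1$ and almost everywhere.
\end{description}

\subsection{Main results}
We allow a source term, which will be needed for the gradient flow.

\begin{definition}[Solution to the nonlocal problem]
Let $\ep>0$, let $\Omega\subset\R^3$ be open, and let $f\in L^2(\R^3;\R^m)$. A measurable map $u:\R^3\to\Q$ is an $(\ep,f)$-solution in $\Omega$ if
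\begin{equation}\label{NL}
\bB_\ep u+\ep^{-2}\big(\partial\psi(u)-\bar Ku\big)\ni K_\ep*f\qquad\text{a.e. in }\Omega.
\end{equation}
For $f=0$ this is \eqref{selfc}, and we call $u$ a critical point.
\end{definition}

\begin{definition}[Solution to the local problem]
Let $g\in L^2(\Omega;\R^m)$. A map $u\in H^1_{\rm loc}(\Omega;\N)$ is $L$-harmonic in $\Omega$ with source $g$ if
\begin{equation}\label{Lharm}
\E_0(u,P(u)\phi)=\int_\Omega g\cdot P(u)\phi\qquad\forall\,\phi\in C_c^\infty(\Omega;\R^m).
\end{equation}
\end{definition}

The first theorem is the uniform regularity estimate.

\begin{theorem}\label{th1}
Assume \textup{\textbf{H1}--\textbf{H4}}, and set $\alpha:=\frac{2\beta-1}{4\beta+2}$. There exist $\eta,C>0$ with the following property. If $u$ is an $(\ep,f)$-solution in $B_r(x_0)$ and
\[
\ep\le\eta r,\qquad r^{-1}E_\ep(u;B_r(x_0))+r\|f\|^2\le\eta,
\]
then $[u]_{C^\alpha(B_{r/2}(x_0))}\le Cr^{-\alpha}$.
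\end{theorem}

Letting $r\to\infty$, we see in particular that a critical point in $\R^3$ with $\liminf_{r\to\infty}r^{-1}E_\ep(u;B_r)<\eta$ is constant. The second theorem describes the local limit.

\begin{theorem}\label{th2}
Assume \textup{\textbf{H1}--\textbf{H4}}. Let $u_j$ be $(\ep_j,f_j)$-solutions in $\Omega$, with
\[
\ep_j\to0,\qquad f_j\rightharpoonup f\ \text{ in }L^2(\R^3),\qquad E_{\ep_j}(u_j;\Omega)\le\Lambda .
\]
Then there are a map $u$, which is $L$-harmonic in $\Omega$ with source $\bar Kf$, and a relatively closed set $S\subset\Omega$ with $\HH^1(S)\le4\Lambda/\eta$, such that $u\in C^\alpha_{\rm loc}(\Omega\setminus S)$ and, along a subsequence,
\begin{align*}
u_j&\rightharpoonup u&&\text{weakly in }H^1_{\rm loc}(\Omega),\\
u_j&\to u&&\text{locally uniformly in }\Omega\setminus S,\\
e_{\ep_j}(u_j)&\to\tfrac12L^{ik}\partial_iu\cdot\partial_ku&&\text{in }L^1_{\rm loc}(\Omega\setminus S).
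\end{align*}
\end{theorem}

For the last theorem, let $\Omega$ be bounded and open, and let $u_0\in H^1_{\rm loc}(\R^3;\N)$ with $\nabla u_0\in L^2(\R^3)$. Consider
\begin{equation}\label{flow}
\begin{cases}
\partial_tu_\ep+\bB_\ep u_\ep+\ep^{-2}\big(\partial\psi(u_\ep)-\bar Ku_\ep\big)\ni0&\text{in }(0,\infty)\times\Omega,\\
u_\ep=u_0&\text{for }t=0\text{ and for }x\notin\Omega.
\end{cases}
\end{equation}
This is the $L^2(\Omega)$-gradient flow of a convex lower semicontinuous functional plus a continuous quadratic one. By \cite[Chapter III]{Bre} it has a unique strong solution, and
\begin{equation}\label{dissip}
E_\ep(u_\ep(t);\R^3)+\int_0^t\|\partial_tu_\ep\|^2\,ds=E_\ep(u_0;\R^3)\le E_0(u_0;\R^3)\qquad\forall\,t\ge0.
\end{equation}
The last inequality follows from Jensen's inequality.

\begin{theorem}\label{th3}
Assume \textup{\textbf{H1}--\textbf{H4}}. Every sequence $\ep_j\to0$ has a subsequence along which $u_{\ep_j}\to u$ in $C^0([0,T];L^2(\Omega))$ for all $T>0$. The limit, extended by $u_0$ outside $\Omega$, satisfies $u(0)=u_0$ and
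\[
E_0(u(t);\R^3)+\int_0^t\|\partial_tu\|^2\,ds\le E_0(u_0;\R^3)\qquad\forall\,t\ge0.
\]
For almost every $t$, the map $u(t)$ is $L$-harmonic in $\Omega$ with source $-\partial_tu(t)$, and it is locally H\"older continuous outside a relatively closed set of $\HH^1$ measure at most $CE_0(u_0;\R^3)$.
\end{theorem}

\section{Proof of Theorem \ref{th1}}\label{s:1}

If $u$ is an $(\ep,f)$-solution, then $u(x_0+r\,\cdot)$ is an $(\ep/r,f_r)$-solution with $f_r=r^2f(x_0+r\,\cdot)$. We have $\|f_r\|=r^{1/2}\|f\|$, and energies are divided by $r$. We use this scaling freely.

\subsection{Basic estimates}
Let $u$ be an $(\ep,f)$-solution in $\Omega$. By \textbf{H3}, the convex conjugate $\psi^*$ has a Lipschitz gradient, and \eqref{NL} reads
\[
u=\nabla\psi^*(\xi)\quad\text{in }\Omega,\qquad\xi:=K_\ep*(u+\ep^2f).
\]
This allows us to gain a derivative from convexity and the convolution structure, as in \cite{CT} and, for Cahn--Hilliard equations, in \cite{DRST}. Since $K\in BV\cap L^\infty$, we have $\|K_\ep(\cdot+z)-K_\ep\|^2\le C\ep^{-4}|z|$. Hence, for $x,y\in\Omega$,
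\begin{equation}\label{micro}
\begin{split}
|u(x)-u(y)|&\le C|K_\ep*u(x)-K_\ep*u(y)|+C\|f\||x-y|^{1/2}\\
&\le C\ep^{-1}|x-y|+C\|f\||x-y|^{1/2}.
\end{split}
\end{equation}
Moreover, $\xi\in H^1_{\rm loc}\cap L^\infty(\R^3)$, and
\begin{equation}\label{grad}
|\nabla u|\le C|\nabla K_\ep*u|+C\ep^2|\nabla K_\ep*f|\quad\text{in }\Omega,\qquad\ep^2\|\nabla K_\ep*f\|\le C\ep\|f\|.
\end{equation}
From $\psi(u)=u\cdot\xi-\psi^*(\xi)$ we see that $W(u)$ is bounded in $\Omega$ and that
\begin{equation}\label{chain}
\partial_k[W(u)]=(\xi-\bar Ku)\cdot\partial_ku\qquad\text{in }\Omega.
\end{equation}
We may therefore work with the local density
\[
\ee_\ep(u):=|\nabla u|^2+\ep^{-2}W(u),
\]
which is integrable on bounded subsets of $\Omega$.

Let $A\subset\Omega$ be bounded, let $b\in\Q$ and $0<\rho\le1$, and set $U=\chi(u-b)$, where $\chi$ is a cutoff with values in $[0,1]$ that equals $1$ on the $\rho$-neighborhood of $A$. Lemma \ref{lem:form}(i),(iv) and \eqref{grad} give
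\begin{equation}\label{gradloc}
\int_A|\nabla u|^2\le C\big(\E_\ep(U)+\ep^2\|f\|^2+|A|\ep^4\rho^{-6}\big).
\end{equation}
By Lemma \ref{lem:form}(iv), the equation localizes as
\begin{equation}\label{eqloc}
\bB_\ep U+\ep^{-2}(\xi-\bar Ku)=g\quad\text{in }A,\qquad\|g\|_{L^2(A)}\le C\big(\|f\|+|A|^{1/2}\ep^\beta\rho^{-3}\big).
\end{equation}
Where $\dist(u,\N)\le\delta_0$, we have $\xi-\bar Ku=\nabla W(u)$.

\subsection{Solutions of small oscillation}\label{ss:osc}

\begin{lemma}\label{lem:cacc}
There is $\delta_1>0$ such that, if $u$ is an $(\ep,f)$-solution in $B_1$ with $\ep\le1$, and $|u-p|\le\delta_1$ in $B_1$ for some $p\in\N$, then
\[
\int_{B_{1/2}}\ee_\ep(u)\le CM,\qquad M:=\|u-p\|^2_{L^2(B_1)}+\|f\|^2+\ep^{2\beta}.
\]
\end{lemma}

\begin{proof}
Let $\frac12\le r<r'\le1$ and $\rho=(r'-r)/4$. Choose cutoffs $\zeta\in C_c^\infty(B_{r+2\rho})$ and $\chi\in C_c^\infty(B_{r'})$, equal to $1$ on $B_{r+\rho}$ and $B_{r+3\rho}$ respectively, with gradients bounded by $C/\rho$. Put $U=\chi(u-p)$ and test \eqref{eqloc} with $\zeta^2Y(u,p)$. By \eqref{Wgeo},
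\[
\E_\ep(U,\zeta^2U)+c\ep^{-2}\int\zeta^2W(u)\le|\E_\ep(U,\zeta^2R(u,p))|+C\rho^{-3}M.
\]
By Lemma \ref{lem:form}(i) and \eqref{Rgeo}, the first term on the right is at most $C\delta_1\int_{B_{r'}}|\nabla u|^2+C\rho^{-2}M$. Lemma \ref{lem:form}(ii) and \eqref{gradloc}, applied with the cutoff $\zeta$, now give
\[
\int_{B_r}\ee_\ep(u)\le C\delta_1\int_{B_{r'}}\ee_\ep(u)+C(r'-r)^{-6}M.
\]
Choose $\delta_1\le\delta_0$ with $C\delta_1\le2^{-7}$ and iterate along the radii $1-2^{-n}$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $u_j$ be $(\ep_j,f_j)$-solutions in an open set $G$, with $\ep_j\to0$. Let $a_j\in(0,1]$ and $p_j\in\N$, and suppose that
\[
w_j:=\frac{u_j-p_j}{a_j}\rightharpoonup w\ \text{ in }H^1_{\rm loc}(G),\qquad V_j:=\frac{W(u_j)}{a_j^2\ep_j^2}\ \text{ is bounded in }L^1_{\rm loc}(G).
\]
Then
\begin{equation}\label{strong}
\E_{\ep_j}(\zeta(w_j-w))+\int\zeta^2V_j\to0\qquad\forall\,\zeta\in C_c^\infty(G)
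\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $\ep_j^\beta+\|f_j\|\le Ca_j$, and there are $\N$-valued maps $h_j$ such that $u_j-h_j\to0$ locally uniformly and $(h_j-p_j)/a_j\to w$ strongly in $H^1_{\rm loc}(G)$.
\item[(b)] $a_j\to0$, $\ep_j^\beta+\|f_j\|=o(a_j)$, $p_j\to p$, and $u_j\to p$ locally uniformly.
\end{enumerate}
In case \textup{(b)}, $w$ is smooth, takes values in $T_p\N$, and satisfies
\begin{equation}\label{linear}
\E_0(w,\phi)=0\qquad\forall\,\phi\in C_c^\infty(G;T_p\N).
\end{equation}
\end{lemma}

\begin{proof}
(a) Take $\chi\in C_c^\infty(G)$ equal to $1$ near $\supp\zeta$, and test \eqref{eqloc}, with $b=p_j$, by $a_j^{-2}\zeta^2Y(u_j,h_j)$. By \eqref{Rgeo},
\[
a_j^{-1}\zeta^2Y(u_j,h_j)-\zeta^2(w_j-w)\to0\quad\text{in }H^1 .
\]
Since $w_j\to w$ in $L^2_{\rm loc}$, the source term tends to zero. Hence
\[
\E_{\ep_j}(\chi w_j,\zeta^2(w_j-w))+c\int\zeta^2V_j\le o(1).
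\]
By Lemma \ref{lem:form}(iii) we may replace $\chi w_j$ by $\chi(w_j-w)$. Then Lemma \ref{lem:form}(ii) gives \eqref{strong}.

(b) We have $|(I-P(p_j))w_j|\le C\ep_jV_j^{1/2}+C|u_j-p_j||w_j|$, so $w\in T_p\N$. For $\phi$ as in \eqref{linear} and $\chi=1$ near $\supp\phi$, test \eqref{eqloc} with $a_j^{-1}P(u_j)\phi$. By \eqref{Wgeo},
\[
|\E_{\ep_j}(\chi w_j,P(u_j)\phi)|\le Ca_j\int|\phi|V_j+o(1)\to0 .
\]
As $P(u_j)\phi\to\phi$ strongly in $H^1$, Lemma \ref{lem:form}(iii) yields \eqref{linear}. This system is elliptic with constant coefficients, so $w$ is smooth. Now (a) applies on relatively compact open subsets of $G$, with $h_j=\pi(p_j+a_jw)$.
\end{proof}

\begin{lemma}\label{lem:holder}
There is $\delta>0$ such that, if $u$ is an $(\ep,f)$-solution in $B_1$ with $\|f\|\le1$, and $|u-p|\le\delta$ in $B_1$ for some $p\in\N$, then $[u]_{C^\alpha(B_{1/2})}\le C$.
\end{lemma}

\begin{proof}
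Set $\Phi(x,r):=\min_{b\in\N}\big(\fint_{B_r(x)}|u-b|^2\big)^{1/2}$ for $B_r(x)\subset B_1$. A minimizer $b$ satisfies $|u-b|\le3\delta$ in $B_1$. We take $3\delta\le\delta_1$.

\emph{Step 1.} We claim that, for suitable $\theta\in(0,\frac14)$, $\delta$ and $C$,
\begin{equation}\label{decay}
\Phi(0,\theta)\le\theta^{3/4}\Phi(0,1)+C(\|f\|+\ep^\beta).
\end{equation}
Fix $\theta$ and suppose that this fails along a sequence with $\delta_j\to0$ and $C_j\to\infty$. Let $a_j=\Phi_j(0,1)$, with minimizer $p_j$. Then $0<a_j\to0$, and $\|f_j\|+\ep_j^\beta=o(a_j)$ because $\Phi_j(0,\theta)\le\theta^{-3/2}a_j$.

By Lemmas \ref{lem:cacc} and \ref{lem:lin}(b), a subsequence of $(u_j-p_j)/a_j$ converges in $L^2(B_{1/2})$ to a solution $w$ of \eqref{linear}. Interior estimates give $|\nabla w|\le C_0$ on $B_{1/4}$, with $C_0$ independent of $\theta$. Using $b=\pi(p_j+a_jw(0))$ we find $\limsup_j\Phi_j(0,\theta)/a_j\le C_0\theta$. This is a contradiction if $C_0\theta<\theta^{3/4}$.

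\emph{Step 2.} Rescaling and iterating \eqref{decay} yields $\Phi(x,r)\le C(r^{1/2}+(\ep/r)^\beta)$ for $x\in B_{3/4}$ and $r\le\frac14$. By Lemma \ref{lem:cacc},
\[
\int_{B_{r/2}(x)}|\nabla u|^2\le C\big(r^2+\ep^{2\beta}r^{1-2\beta}\big)\qquad\text{for }\ep\le r\le\tfrac14 .
\]
Let $\gamma=\frac{2\beta}{1+2\beta}=\frac12+\alpha\le\frac23$, and fix a small $s_0>0$. If $\ep\ge s_0$, the lemma follows from \eqref{micro}. Otherwise, the choice $r=2s^\gamma$ gives
\begin{equation}\label{morrey}
\int_{B_{s^\gamma}(x)}|\nabla u|^2\le Cs^{1+2\alpha}\qquad\text{for }\ep\le s\le s_0 .
\end{equation}
Since $B_s(x)\subset B_{s^\gamma}(x)$, Poincar\'e's inequality and a telescoping sum show that the averages of $u$ on $B_\ep(x)$ and $B_\ep(y)$ differ by at most $C|x-y|^\alpha$ when $|x-y|\ge\ep$.

It remains to treat distances below $\ep$. Let $U=\chi(u-b)$, where $b$ is the average of $u$ on $B_{\ep^\gamma}(x)$ and $\chi$ is a standard cutoff for that ball. Then $\|\nabla U\|\le C\ep^\gamma$ by \eqref{morrey}. By Lemma \ref{lem:form}(iv), near $x$,
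\[
|\nabla K_\ep*u|\le\|K_\ep\|\|\nabla U\|+C\ep^{2-3\gamma}\le C\ep^{\alpha-1}.
\]
The first line of \eqref{micro} gives $|u(x)-u(y)|\le C|x-y|^\alpha$ for $|x-y|\le\ep$, which completes the proof.
\end{proof}

\subsection{Regularity away from cores}\label{ss:cores}

\begin{lemma}\label{lem:nocore}
There is $\eta_*>0$ with the following property. Let $u$ be an $(\ep,f)$-solution in $B_1$ with $\|f\|\le1$. If $B_1$ contains no ball $B_s(x)$ such that
\begin{equation}\label{core}
s\ge\ep,\qquad\int_{B_s(x)}\ee_\ep(u)\ge\eta_*s,
\end{equation}
then $[u]_{C^\alpha(B_{1/2})}\le C$.
\end{lemma}

\begin{proof}
With the convention $\sup\emptyset=0$, define
\[
\varrho(x):=\max\Big\{\ep,\ \sup\big\{r\in(0,1-|x|]:\ \min_{p\in\N}\|u-p\|_{L^\infty(B_r(x))}\le\delta\big\}\Big\}.
\]
By Lemma \ref{lem:holder} and \eqref{micro}, it suffices to find $\eta_*$ and $c$ such that $\varrho\ge c$ on $B_{1/2}$.

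Suppose there are counterexamples with $\eta_{*,j}\to0$ and $\inf_{B_{1/2}}\varrho_j\to0$. We can find $x_j\in B_{3/4}$ such that $s_j:=\varrho_j(x_j)\to0$ and $\varrho_j\ge s_j/2$ on $B_{3s_j}(x_j)$. Indeed, start from a point of $B_{1/2}$ where $\varrho_j$ is small. As long as the last property fails, move to a point violating it. The steps decrease geometrically, and the process stops because $\varrho_j\ge\ep_j$.

The maps $u_j(x_j+s_j\,\cdot)$ are equicontinuous on $\overline{B_2}$. This follows from \eqref{micro} when $\ep_j\ge s_j/4$, and otherwise from Lemma \ref{lem:holder} on balls of radius $s_j/4$. Since $B_{3s_j}(x_j)$ does not satisfy \eqref{core} and $\ep_j\le s_j$, the integrals of $|\nabla u|^2+W(u)$ over $B_2$ tend to zero for the rescaled maps. So a subsequence converges uniformly on $B_2$ to a point of $\N$. Then $\varrho_j(x_j)\ge2s_j$ for large $j$, a contradiction.
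\end{proof}

From now on $\eta_*$ is fixed, and a ball satisfying \eqref{core} is called a \emph{core}. This notion is invariant under rescaling.

\subsection{Passage to the limit at small energy}\label{ss:stress}

\begin{lemma}\label{lem:stress}
Let $G$ be open and connected. Let $u_j$ be $(\ep_j,f_j)$-solutions in open sets that eventually contain each compact subset of $G$. Suppose that
\[
a_j\to0,\qquad\ep_j^\beta+\|f_j\|=o(a_j),\qquad a_j^{-2}\ee_{\ep_j}(u_j)\,dx\rightharpoonup\mu\ \text{ as Radon measures in }G.
\]
Let $D\subset G$ be relatively closed with locally finite $\HH^1$ measure, and assume that $(u_j)$ is locally equicontinuous in $G\setminus D$. Set $\sigma:=\mu|_D$. Then $\mu-\sigma$ has a locally bounded density in $G$, and there is an $\R^{3\times3}$-valued Radon measure $T$ with
\begin{equation}\label{T}
|T|\le C\sigma,\qquad\tr T\ge c\sigma,\qquad\int\partial_kX_i\,dT_{ik}=0\quad\forall\,X\in C_c^\infty(G;\R^3).
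\end{equation}
\end{lemma}

\begin{proof}
We pass to subsequences without further notice.

\emph{Step 1: the weak limit.} By Poincar\'e's inequality and $W\ge c\dist(\cdot,\N)^2$, there are $p_j\in\N$, $p_j\to p$, such that $w_j=(u_j-p_j)/a_j\rightharpoonup w$ in $H^1_{\rm loc}(G)$. By equicontinuity, $u_j\to p$ locally uniformly in $G\setminus D$. Lemma \ref{lem:lin}(b) gives \eqref{strong} and \eqref{linear} there. Testing with $(1-\theta_n)\phi$, where $\theta_n$ is given by \textbf{F3} for $D\cap\supp\phi$, extends \eqref{linear} to $G$. Thus $w$ is smooth in all of $G$. Put $v_j=w_j-w$, and let $V$ be the weak limit of the measures $V_j\,dx$.

\emph{Step 2: defect measures.} Let $H$ be a finite measure with values in symmetric matrices and finite second moment. Write $\Delta_zU(x)=U(x+z)-U(x)$ and
\[
q_\ep^H[U](x):=\frac1{4\ep^2}\int H(dz)\,\Delta_{\ep z}U(x)\cdot\Delta_{\ep z}U(x),\qquad\Psi_H(k):=\int(1-\cos k\cdot z)\,H(dz).
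\]
Then $\|q^H_\ep[U]\|_{L^1}\le C_H\|\nabla U\|^2$ and, with the unitary Fourier transform,
\begin{equation}\label{planch}
\int q_\ep^H[U]\,dx=\frac1{2\ep^2}\int\Psi_H(\ep k)\hat U\cdot\overline{\hat U}\,dk.
\end{equation}
For $\chi,\zeta\in C_c^\infty(G)$, the product rule and $\|\chi v_j\|\to0$ give $q^H_{\ep_j}[\zeta\chi v_j]-\zeta^2q^H_{\ep_j}[\chi v_j]\to0$ in $L^1(\R^3)$. Hence there is a signed Radon measure $\nu_H$ on $G$ such that, for every $\zeta\in C_c^\infty(G)$,
\begin{equation}\label{nuH}
q^H_{\ep_j}[\zeta v_j]\,dx\rightharpoonup\zeta^2\nu_H,\qquad\int q^H_{\ep_j}[\zeta v_j]\,dx\to\int\zeta^2\,d\nu_H .
\end{equation}
We use this for $H=K$ and for $H_{ik}:=2\delta_{ik}K+z_k\partial_iK$, and define
\[
\nu:=\nu_K+V\ge0,\qquad T_{ik}:=\nu_{H_{ik}}+\delta_{ik}V .
\]
By \textbf{H1} and \eqref{symbol}, $-C\Psi\le\Psi_{H_{ik}}\le C\Psi$. By \eqref{trace} and \textbf{H2}, $\sum_i\Psi_{H_{ii}}\ge\vartheta\Psi$. Therefore \eqref{planch} and \eqref{nuH} imply
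\[
|T|\le C\nu,\qquad\tr T\ge\vartheta\nu .
\]

\emph{Step 3: comparison of $\nu$ and $\sigma$.} By \eqref{strong}, $\nu$ is concentrated on the Lebesgue null set $D$. Lemma \ref{lem:form}(i) gives $\nu\le C\mu+C|\nabla w|^2dx$, so $\nu\le C\sigma$.

For the converse, let $\chi=1$ near $\supp\zeta$. By \eqref{grad} and Lemma \ref{lem:form}(iv),
\[
\|\zeta\nabla w_j\|\le C\|\zeta\nabla K_{\ep_j}*(\chi w)\|+C\|\zeta\nabla K_{\ep_j}*(\chi v_j)\|+o(1).
\]
The first moment of $\nabla K$ is finite, so the function $\zeta\nabla K_{\ep_j}*(\chi v_j)-\nabla K_{\ep_j}*(\zeta v_j)$ has $L^2$ norm at most $C\|\nabla\zeta\|_\infty\|\chi v_j\|\to0$. Lemma \ref{lem:form}(i) then yields $\mu\le C|\nabla w|^2dx+C\nu$. Thus $\sigma\le C\nu$ and $\mu-\sigma\le C|\nabla w|^2dx$.

\emph{Step 4: balance of stress.} Let $X\in C_c^\infty(G;\R^3)$ and $U\in H^1(\R^3)$. Write $\E_\ep$ as a double integral and integrate by parts in both variables. This gives
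\begin{multline*}
\E_\ep(U,X\cdot\nabla U)=-\frac1{4\ep^2}\iint\Big[\big(\dv X(x)+\dv X(x+\ep z)\big)K(z)\,dz\\
+\ep^{-1}\Delta_{\ep z}X_i(x)\,\partial_iK(dz)\Big]\Delta_{\ep z}U(x)\cdot\Delta_{\ep z}U(x)\,dx,
\end{multline*}
first for smooth $U$ and then by density. We expand $X$ at $x$ and use $\|\Delta_{\ep z}U\|\le\ep|z|\|\nabla U\|$. By \textbf{H1} and dominated convergence,
\begin{equation}\label{inner}
\Big|\E_\ep(U,X\cdot\nabla U)+\int\partial_kX_i\,q_\ep^{H_{ik}}[U]\Big|\le\omega_X(\ep)\|\nabla U\|^2,\qquad\lim_{\ep\to0}\omega_X(\ep)=0.
\end{equation}
Let $\chi=1$ near $\supp X$. Testing \eqref{eqloc} with $a_j^{-2}X\cdot\nabla u_j$ and using \eqref{chain} and \eqref{inner}, we obtain
\[
\int\partial_kX_i\big(q_{\ep_j}^{H_{ik}}[\chi w+\chi v_j]+\delta_{ik}V_j\big)\,dx\to0 .
\]
Expand the quadratic expression. The mixed terms tend to zero, because the difference quotients of $\chi w$ converge strongly in $L^2$ and those of $\chi v_j$ converge weakly to zero. By \eqref{inner} and Lemma \ref{lem:form}(iii), the term containing only $\chi w$ tends to $-\E_0(w,X\cdot\nabla w)$, which vanishes by \eqref{linear}. The remaining terms converge to $\int\partial_kX_i\,dT_{ik}$. This proves \eqref{T}.
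\end{proof}

\subsection{A lower density bound}\label{ss:density}
In the next lemma it is essential that the two inequalities in \eqref{two} have the same constant.

\begin{lemma}\label{lem:geo}
Let $G\subset\R^3$ be an open ball or half-space, and let $d_G$ be the distance to its complement. There is no closed set $D\subset\{d_G\ge1\}$ with $0\in D$ and $d_G(0)=1$ that carries Radon measures $\sigma\geq0$ and $T$ satisfying \eqref{T} and
\begin{equation}\label{two}
\liminf_{s\to0}\frac{\sigma(B_s(z))}s\ge1\quad\forall\,z\in D,\qquad\sigma(\{d_G<h\})\le h\quad\forall\,h>0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such $D,\sigma,T$ exist. Since $T$ is supported in $D$, the identity in \eqref{T} holds for every smooth $X$ such that $D\cap\supp X$ is bounded.

\emph{Step 1.} We show that
\begin{equation}\label{growth}
\sigma(B_R(z))\ge R\qquad\forall\,z\in D,\ R>0 .
\end{equation}
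Let $t>0$ be a point of differentiability of $t\mapsto\sigma(B_t(z))$. Suppose that $D\cap\partial B_t(z)\subset\{b\}$ for some point $b$. Take $X=(x-b)\chi(x)$, where $\chi\ge0$ equals $1$ on $B_t(z)$, is supported in $B_{t+h}(z)$, and has $|\nabla\chi|\le2/h$. With $A_h=B_{t+h}(z)\setminus B_t(z)$, \eqref{T} gives
\[
c\,\sigma(B_t(z))\le C\,\frac{\sigma(A_h)}h\sup_{x\in D\cap A_h}|x-b|.
\]
The right side tends to zero as $h\to0$, because $D$ is closed. This contradicts $\sigma(B_t(z))>0$. Thus almost every sphere centered at $z$ meets $D$ in at least two points. By \textbf{F2}, $\HH^1(D\cap B_R(z))\ge2R$, and \textbf{F1} gives \eqref{growth}.

\emph{Step 2.} By \eqref{growth}, $\sigma$ has infinite mass, so $G$ is a half-space. We may assume that $G=\{x_1>-1\}$, so that $D\subset\{x_1\ge0\}$ and
\begin{equation}\label{slab}
\sigma(\{x_1<R\})\le R+1\qquad\forall\,R>0 .
\end{equation}
Let $z\in D$ with $\lambda:=(|z|-z_1)/2>0$, and put $R=z_1+\lambda=|z|-\lambda$. The balls $B_R(0)$ and $B_\lambda(z)$ are disjoint and lie in $\{x_1<R\}$. By \eqref{growth} and \eqref{slab}, $R+\lambda\le R+1$. Hence $|z|\le z_1+2$ on $D$, that is,
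\begin{equation}\label{parab}
D\subset\{x_2^2+x_3^2\le4x_1+4\}.
\end{equation}

\emph{Step 3.} For an integer $n\ge1$, take $X=(x-ne_1)\chi(x_1)$, where $\chi\ge0$ equals $1$ on $(-\infty,n]$, vanishes on $[n+1,\infty)$, and has $|\chi'|\le2$. By \eqref{T}, \eqref{growth} and \eqref{parab},
\[
cn\le c\,\sigma(\{x_1<n\})\le C\sqrt n\;\sigma(\{n<x_1<n+1\}).
\]
So the $n$-th slab has mass at least $c\sqrt n$. Summing over $n$ contradicts \eqref{slab}.
\end{proof}

\begin{lemma}\label{lem:density}
There is $\eta_0>0$ with the following property. Let $u$ be an $(\ep,f)$-solution in $B_1$ with $\|f\|\le1$. If $B_s(y)$ is a core, $s\le r$ and $B_r(y)\subset B_1$, then
\begin{equation}\label{dens}
\frac1r\int_{B_r(y)}\ee_\ep(u)+\sqrt r\ge\eta_0 .
\end{equation}
\end{lemma}

\begin{proof}
For a given solution, the admissible triples $(y,s,r)$ form a compact set, since $s\ge\ep$. The left side of \eqref{dens} is continuous on this set. Suppose that the lemma fails. Then there are solutions $u_j$ for which its minimum $\eta_j>0$ tends to zero. Let $(y_j,s_j,r_j)$ be a minimizer, and write $m_j=\ee_{\ep_j}(u_j)\,dx$.

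\emph{Step 1: mass near the boundary.} We have $\sqrt{r_j}\le\eta_j$ and $\eta_*s_j\le m_j(B_{r_j}(y_j))\le\eta_jr_j$. In particular $s_j/r_j\to0$. For $s_j\le t\le r_j$, minimality gives $m_j(B_t(y_j))\ge\eta_jt-t^{3/2}$, with equality at $t=r_j$. Therefore
\[
m_j\big(B_{r_j}(y_j)\setminus B_t(y_j)\big)\le\eta_j(r_j-t).
\]
With $\kappa_j:=r_j/(r_j-s_j)\to1$, it follows that
\begin{equation}\label{shell}
m_j\big(\{x:\ 0<r_j-|x-y_j|<h\}\big)\le\kappa_j\eta_jh\qquad\forall\,h>0.
\end{equation}
Applying this with $h=2(r_j-|x-y_j|)$, we see that every core $B_s(x)\subset B_{r_j}(y_j)$ satisfies
\begin{equation}\label{small}
\ep_j\le s\le C\eta_j\,(r_j-|x-y_j|).
\end{equation}

\emph{Step 2: blow-up at the outermost core.} Among the cores contained in $B_{r_j}(y_j)$, choose one whose center $x_j$ minimizes $d_j:=r_j-|x_j-y_j|$. Rescale by $x\mapsto(x-x_j)/d_j$. The ball $B_{r_j}(y_j)$ becomes a ball $G_j$ with $d_{G_j}(0)=1$. The set $D_j$ of centers of cores contained in $G_j$ satisfies
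\[
0\in D_j\subset\{d_{G_j}\ge1\}.
\]
Let $\tilde u_j,\tilde\ep_j,\tilde f_j$ be the rescaled data, and let $a_j=\sqrt{\eta_j}$. By \eqref{small}, $\tilde\ep_j\le C\eta_j$, and $\|\tilde f_j\|\le\sqrt{d_j}\le\eta_j$. Since $\beta>\frac12$,
\[
\tilde\ep_j^{\,\beta}+\|\tilde f_j\|=o(a_j).
\]
By \eqref{shell}, the measures $\mu_j=\eta_j^{-1}\ee_{\tilde\ep_j}(\tilde u_j)\,dx$ on $G_j$ satisfy $\mu_j(\{d_{G_j}<h\})\le\kappa_jh$.

Along a subsequence, $G_j$ converges to a ball or a half-space $G$, the sets $D_j$ converge in the sense of Kuratowski to a closed set $D$, and $\mu_j\rightharpoonup\mu$ in $G$. We have $0\in D\subset\{d_G\ge1\}$, $d_G(0)=1$, and
\begin{equation}\label{up}
\mu(\{x\in G:\ d_G(x)<h\})\le h\qquad\forall\,h>0 .
\end{equation}

\emph{Step 3: density of the limit.} Let $z\in D$, and take $z_j\in D_j$ with $z_j\to z$. By \eqref{small}, the radii of the corresponding rescaled cores tend to zero. For $\tau\in(0,1)$ and large $j$, the ball $B_\tau(z_j)\subset G_j$ thus corresponds to an admissible triple with radius $\tau d_j$. By minimality and $\sqrt{d_j}\le\eta_j$,
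\[
\mu_j(B_\tau(z_j))\ge\tau\Big(1-\frac{\sqrt{\tau d_j}}{\eta_j}\Big)\ge\tau(1-\sqrt\tau).
\]
Consequently,
\begin{equation}\label{low}
\liminf_{\tau\to0}\mu(B_\tau(z))/\tau\ge1\qquad\forall\,z\in D,
\end{equation}
and $D$ has locally finite $\HH^1$ measure by \textbf{F1}.

A small ball compactly contained in $G\setminus D$ contains no core of $\tilde u_j$ for large $j$. By Lemma \ref{lem:nocore}, $(\tilde u_j)$ is locally equicontinuous in $G\setminus D$. Lemma \ref{lem:stress} now provides $T$ satisfying \eqref{T} with $\sigma=\mu|_D$. Since $\mu-\sigma$ has a locally bounded density, \eqref{up} and \eqref{low} imply \eqref{two}. This contradicts Lemma \ref{lem:geo}.
\end{proof}

\subsection{Conclusion}
By scaling, let $B_r(x_0)=B_1$. We first show that, for each $\kappa>0$, the assumptions of Theorem \ref{th1} with $\eta$ small imply
\begin{equation}\label{kappa}
\int_{B_{3/4}}\ee_\ep(u)\le\kappa .
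\end{equation}
Consider any sequence of solutions satisfying those assumptions with $\eta\to0$. By Lemma \ref{lem:bbm}, a subsequence converges in $L^2_{\rm loc}(B_1)$ to a map of zero energy, that is, to a constant $b\in\N$. Then \eqref{cut} and \eqref{gradloc} show that the left side of \eqref{kappa} tends to zero. This proves the claim.

Now let $r_0=\min\{\eta_0^2/4,1/8\}$, fix $\kappa<r_0\min\{\eta_*,\eta_0/2\}$, and choose $\eta\le1$ accordingly. A core $B_s(y)\subset B_{5/8}$ would have $s\le\kappa/\eta_*<r_0$. Lemma \ref{lem:density} would then give
\[
\int_{B_{r_0}(y)}\ee_\ep(u)\ge\eta_0r_0/2>\kappa,
\]
contrary to \eqref{kappa}. So $B_{5/8}$ contains no core. Lemma \ref{lem:nocore}, applied on the balls $B_{1/8}(x)$ with $x\in B_{1/2}$, proves Theorem \ref{th1}.\qed

\section{Proof of Theorem \ref{th2}}\label{s:2}

By Lemma \ref{lem:bbm} and \eqref{gradloc}, a subsequence converges weakly in $H^1_{\rm loc}(\Omega)$ to an $\N$-valued map $u$. We may also assume that $e_{\ep_j}(u_j)\,dx\rightharpoonup\mu$ in $\Omega$, with $\mu(\Omega)\le\Lambda$.

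Let $\Omega\setminus S$ be the open set of points having a neighborhood on which $\limsup_j[u_j]_{C^\alpha}<\infty$. On this set, $u_j\to u$ locally uniformly and $u\in C^\alpha_{\rm loc}$. Let $x\in S$, and let $r$ be so small that $\overline{B_r(x)}\subset\Omega$ and $r\sup_j\|f_j\|^2\le\eta/2$. Then $\mu(\overline{B_r(x)})\ge\eta r/2$, since otherwise Theorem \ref{th1} would apply for all large $j$. By \textbf{F1}, $\HH^1(S)\le4\Lambda/\eta$.

Apply Lemma \ref{lem:lin}(a) in $\Omega\setminus S$, with $a_j=1$, $h_j=u$ and a fixed $p_j=p\in\N$. We obtain
\begin{equation}\label{st2}
\E_{\ep_j}(\chi(u_j-u))+\ep_j^{-2}\int\chi^2W(u_j)\to0\qquad\forall\,\chi\in C_c^\infty(\Omega\setminus S).
\end{equation}
On compact subsets of the interior of $\{\chi=1\}$, the nonlocal part of $e_{\ep_j}(u_j)$ equals $q^K_{\ep_j}[\chi u_j]+O(\ep_j^\beta)$. By \eqref{st2} and the Cauchy--Schwarz inequality, $q^K_{\ep_j}[\chi u_j]-q^K_{\ep_j}[\chi u]\to0$ in $L^1$. The strong convergence of the difference quotients of $\chi u$ then gives the convergence of the energy densities.

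To identify the equation, let $\phi\in C_c^\infty(\Omega\setminus S;\R^m)$, and take $\chi$ as in \eqref{st2} with $\chi=1$ near $\supp\phi$. Test \eqref{NL} with $P(u_j)\phi$. The potential term tends to zero by \eqref{Wgeo} and \eqref{st2}. By Lemma \ref{lem:form}(iv),
\[
\E_{\ep_j}(\chi u_j,P(u_j)\phi)=\int(K_{\ep_j}*f_j)\cdot P(u_j)\phi+o(1).
\]
The functions $P(u_j)\phi$ converge to $P(u)\phi$ weakly in $H^1$ and strongly in $L^2$. By \eqref{st2} we may replace $\chi u_j$ by $\chi u$ on the left. Lemma \ref{lem:form}(iii) and $K_{\ep_j}*f_j\rightharpoonup\bar Kf$ give \eqref{Lharm} with $g=\bar Kf$, for such $\phi$.

Finally, for $\phi\in C_c^\infty(\Omega;\R^m)$ we use the test functions $(1-\theta_n)\phi$, where $\theta_n$ is given by \textbf{F3} for $S\cap\supp\phi$. The term containing $\nabla\theta_n$ tends to zero by the Cauchy--Schwarz inequality. The other terms converge by dominated convergence. Hence \eqref{Lharm} holds in all of $\Omega$.\qed

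\section{Proof of Theorem \ref{th3}}\label{s:3}

Write $u_j=u_{\ep_j}$ and $\Lambda=E_0(u_0;\R^3)$. By \eqref{dissip}, the curves $u_j$ are equicontinuous in $L^2(\Omega)$. At each time they are relatively compact, by Lemma \ref{lem:bbm} applied in $\R^3$. So a subsequence converges in $C^0([0,T];L^2(\Omega))$ for every $T$, and $\partial_tu_j\rightharpoonup\partial_tu$ in $L^2((0,\infty)\times\Omega)$. The energy inequality follows from \eqref{dissip} and Lemma \ref{lem:bbm}. It remains to prove the statements at almost every time.

\emph{Step 1.} Fix a time at which the inclusion in \eqref{flow} holds for all $j$, and omit it from the notation. Consider any subsequence along which $b_j:=\partial_tu_j\rightharpoonup b$ in $L^2(\Omega)$. In $\Omega$ we have $u_j=\nabla\psi^*(\xi_j-\ep_j^2b_j)$, where $\xi_j:=K_{\ep_j}*u_j$. Define
\[
\tilde u_j:=\nabla\psi^*(\xi_j)\ \text{ in }\Omega,\qquad\tilde u_j:=u_0\ \text{ outside }\Omega,\qquad f_j:=\ep_j^{-2}(u_j-\tilde u_j).
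\]
Then $|f_j|\le C|b_j|$, and $\tilde u_j$ is an $(\ep_j,f_j)$-solution in $\Omega$ converging to $u$ in $L^2(\Omega)$.

We check the energy bound. First, $\E_{\ep_j}(u_j-\tilde u_j)\le C\ep_j^2\|f_j\|^2\to0$. Second, since $\xi_j\in\partial\psi(\tilde u_j)$, in $\Omega$ we have
\[
\ep_j^{-2}\big(W(\tilde u_j)-W(u_j)\big)\le\ep_j^{-2}(\xi_j-\bar Ku_j)\cdot(\tilde u_j-u_j)=\ep_j^2\,\bB_{\ep_j}u_j\cdot f_j\le C\ep_j\,e_{\ep_j}(u_j)^{1/2}|f_j| .
\]
Hence $\limsup_jE_{\ep_j}(\tilde u_j;\Omega)\le\Lambda$.

Next we identify the source. For $p\in\N$ we have $\nabla\psi(p)=\bar Kp$. By the inverse function theorem, $\psi^*$ is smooth near $\bar K\N$, with $D^2\psi^*(\bar Kp)=D^2\psi(p)^{-1}$. Since $\xi_j\to\bar Ku$ and $\ep_j^2b_j\to0$ in measure, we can write $f_j=-A_jb_j$ with uniformly bounded matrices $A_j$ converging in measure to $A:=D^2\psi(u)^{-1}$. Thus $f_j\rightharpoonup-Ab$. As $D^2\psi=\bar K+D^2W$ and $D^2W(u)P(u)=0$, we have $A\bar KP(u)=P(u)$.

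Theorem \ref{th2} now shows that $u$ is locally H\"older continuous outside a relatively closed set of $\HH^1$ measure at most $C\Lambda$, and that
\begin{equation}\label{slice}
\E_0(u,P(u)\phi)=-\int_\Omega\bar KAb\cdot P(u)\phi=-\int_\Omega b\cdot P(u)\phi\qquad\forall\,\phi\in C_c^\infty(\Omega;\R^m).
\end{equation}
By \eqref{dissip} and Fatou's lemma, such a subsequence exists at almost every time. This proves the regularity statement.

\emph{Step 2.} The subsequence in Step 1 depends on time, so $b$ need not equal $\partial_tu(t)$. To conclude, let $\phi\in C_c^\infty((0,T)\times\Omega;\R^m)$ and set
\[
g_j(t):=\int_\Omega\partial_tu_j\cdot P(u)\phi\,dx+\E_0(u,P(u)\phi).
\]
Then $|g_j|\le C(1+\|\partial_tu_j\|)$. For $M\ge1$, let $I_j=\{t\in(0,T):\|\partial_tu_j(t)\|\le M\}$. Identity \eqref{slice} holds for every weak limit $b$, so $g_j1_{I_j}\to0$ almost everywhere. By dominated convergence, $\int_{I_j}|g_j|\,dt\to0$. On the complement, \eqref{dissip} gives $\int_{(0,T)\setminus I_j}|g_j|\,dt\le C/M$. Therefore $\int_0^Tg_j\,dt\to0$, which means that
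\[
\int_0^T\Big(\int_\Omega\partial_tu\cdot P(u)\phi\,dx+\E_0(u,P(u)\phi)\Big)dt=0 .
\]
Choosing $\phi$ of product form, with spatial factor in a countable dense family, we conclude that $u(t)$ is $L$-harmonic with source $-\partial_tu(t)$ for almost every $t$.\qed

\begin{thebibliography}{99}
\bibitem{All} W.~K. Allard. A characterization of the area integrand. \emph{Symposia Mathematica}, XIV:429--444, 1974.
\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{BM} J.~M. Ball and A.~Majumdar. Nematic liquid crystals: from Maier--Saupe to a continuum theory. \emph{Mol. Cryst. Liq. Cryst.}, 525:1--11, 2010.
\bibitem{Bet} F.~Bethuel. On the singular set of stationary harmonic maps. \emph{Manuscripta Math.}, 78:417--443, 1993.
\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, pages 439--455. IOS Press, 2001.
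\bibitem{Bre} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{CT} G.~Canevari and J.~M. Taylor. H\"older regularity and convergence for a non-local model of nematic liquid crystals in the large-domain limit. \emph{Nonlinear Anal.}, 215:112641, 2022.
\bibitem{CS} Y.~Chen and M.~Struwe. Existence and partial regularity results for the heat flow for harmonic maps. \emph{Math. Z.}, 201:83--103, 1989.
\bibitem{CL} A.~Contreras and X.~Lamy. Singular perturbation of manifold-valued maps with anisotropic energy. \emph{Anal. PDE}, 15:1531--1560, 2022.
\bibitem{DRST} E.~Davoli, H.~Ranetbauer, L.~Scarpa, and L.~Trussardi. Degenerate nonlocal Cahn--Hilliard equations: well-posedness, regularity and local asymptotics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37:627--651, 2020.
\bibitem{Der} G.~H. Derrick. Comments on nonlinear wave equations as models for elementary particles. \emph{J. Math. Phys.}, 5:1252--1254, 1964.
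\bibitem{Ev} L.~C. Evans. Partial regularity for stationary harmonic maps into spheres. \emph{Arch. Ration. Mech. Anal.}, 116:101--113, 1991.
\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem{Fed} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem{HKL} R.~Hardt, D.~Kinderlehrer, and F.-H. Lin. Existence and partial regularity of static liquid crystal configurations. \emph{Comm. Math. Phys.}, 105:547--570, 1986.
\bibitem{Lin} F.-H. Lin. Gradient estimates and blow-up analysis for stationary harmonic maps. \emph{Ann. of Math.}, 149:785--829, 1999.
\bibitem{LW1} Y.~Liu and W.~Wang. The Oseen--Frank limit of Onsager's molecular theory for liquid crystals. \emph{Arch. Ration. Mech. Anal.}, 227:1061--1090, 2018.
\bibitem{LW2} Y.~Liu and W.~Wang. The small Deborah number limit of the Doi--Onsager equation without hydrodynamics. \emph{J. Funct. Anal.}, 275:2740--2793, 2018.
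\bibitem{Luc} S.~Luckhaus. Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold. \emph{Indiana Univ. Math. J.}, 37:349--367, 1988.
\bibitem{MS} W.~Maier and A.~Saupe. Eine einfache molekular-statistische Theorie der nematischen kristallinfl\"ussigen Phase. Teil I. \emph{Z. Naturforsch. A}, 14:882--889, 1959.
\bibitem{Ons} L.~Onsager. The effects of shape on the interaction of colloidal particles. \emph{Ann. N. Y. Acad. Sci.}, 51:627--659, 1949.
\bibitem{Pon} A.~C. Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations}, 19:229--255, 2004.
\bibitem{Riv} T.~Rivi\`ere. Everywhere discontinuous harmonic maps into spheres. \emph{Acta Math.}, 175:197--226, 1995.
\bibitem{Sch} R.~Schoen. Analytic aspects of the harmonic map problem. In \emph{Seminar on Nonlinear Partial Differential Equations}, pages 321--358. Springer, 1984.
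\bibitem{Tay} J.~M. Taylor. Oseen--Frank-type theories of ordered media as the $\Gamma$-limit of a non-local mean-field free energy. \emph{Math. Models Methods Appl. Sci.}, 28:615--657, 2018.
\end{thebibliography}

\end{document}
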